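\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newcommand{\RT}{\mathrm{RT}}

\title{Avoiding binomial repetitions above Dejean's threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two finite words are $m$-binomially equivalent if every word of length at most $m$ occurs equally often in both as a scattered subword. An $m$-binomial repetition is a fractional power whose blocks are only required to be $m$-binomially equivalent. Rao, Rigo and Salimov extended Thue's theorems on squares and cubes to this setting.

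In this paper, we extend Dejean's theorem. For all large $k$, the $2$-binomial repetitions of exponent greater than $k/(k-1)$ are avoidable over $k$ letters. Both the exponent and the order $2$ are optimal. Moreover, for one fixed $m$, the $m$-binomial repetition threshold is $7/3$ over two letters and equals Dejean's threshold over $k\ge 3$ letters, except possibly for eight values of $k$. This follows from a transfer theorem that holds for every factorial language of exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

A {\em repetition} is a word $z=x^ny$, where $n\ge 1$ and $y$ is a proper prefix of $x$. Its {\em exponent} is $|z|/|x|$. Thue proved that squares are avoidable over three letters and cubes over two. The sharp form of these results is Dejean's theorem. Let $\RT(k)$ be the infimum of the numbers $\theta$ such that some infinite word over $k$ letters contains no repetition of exponent greater than $\theta$. Then
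$$\RT(2)=2,\quad \RT(3)=7/4,\quad \RT(4)=7/5,\quad \RT(k)=k/(k-1)\ \text{ for } k\ge 5.$$
This was conjectured in 1972 \cite{Dej}. The proof took almost forty years: Carpi settled all large alphabets \cite{Car}, and the last cases were solved in \cite{CR,Rao}.

The picture changes when the blocks of a repetition are compared up to a permutation of their letters. Four letters are then needed to avoid squares, and they suffice \cite{Ker}. The abelian threshold tends to $1$ as the alphabet grows \cite{CC}, but it is at least $(k-2)/(k-3)$ for $k\ge 5$ \cite{SS}. So Dejean's theorem is false for abelian equivalence.

Rigo and Salimov \cite{RS} introduced a chain of equivalences that starts with abelian equivalence and tends to equality. It is based on the number $\binom{u}{x}$ of occurrences of $x$ as a scattered subword of $u$. Rao, Rigo and Salimov \cite{RRS} showed that Thue's two results already hold at the second level of this chain. Here we study the corresponding thresholds.

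\begin{definition}
Let $m\ge 1$. We write $u\sim_m v$, and call $u$ and $v$ {\em $m$-binomially equivalent}, if $\binom{u}{x}=\binom{v}{x}$ whenever $|x|\le m$. An {\em $m$-binomial repetition} is a word $z=x_1\cdots x_ny$, with $n\ge 1$, such that $x_1\sim_m\cdots\sim_m x_n$ and $y$ is $m$-binomially equivalent to a proper prefix of $x_1$. Its {\em exponent} is $|z|/|x_1|$. The threshold $\RT_m(k)$ is defined like $\RT(k)$, using $m$-binomial repetitions. Thus $\RT_1(k)\ge\RT_2(k)\ge\cdots\ge\RT(k)$.
\end{definition}

\begin{example}
We have $01210\sim_2 10201$. Hence $01210\,3\,10201$ is a $2$-binomial repetition of exponent $11/6$, although it contains no ordinary repetition of exponent greater than $5/3$.
\end{example}

The first question is whether Dejean's bound, which leaves very little freedom, can still be reached for $\sim_2$. In Section~\ref{sec2} we show that it can over all large alphabets: $\RT_2(k)=k/(k-1)$ for $k\ge k_0$. This is the binomial analogue of Carpi's theorem. By the abelian lower bound above, the order $2$ cannot be decreased.

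The second question is what happens over small alphabets. In Section~\ref{sec3} we prove a transfer theorem. It implies that repetitions avoided by exponentially many words are also avoidable up to $\sim_m$ for some $m$, over the same alphabet and with an arbitrarily small loss in the growth rate. We deduce that there is an absolute constant $m_0$ such that, for all $m\ge m_0$,
$$\RT_m(2)=7/3\qquad\text{and}\qquad \RT_m(k)=\RT(k)\quad\text{for all } k\ge 3,\ k\notin\{12,14,\ldots,26\}.$$
The constants $k_0$ and $m_0$ are not computed, and we leave open whether $\RT_2(k)=\RT(k)$ for every $k\ge3$. The eight exceptions are the sizes for which we know no published proof that the words attaining $\RT(k)$ grow exponentially.

\begin{remark}
The proofs in \cite{RRS} desubstitute morphic words, whereas ours are probabilistic. Two long random factors are binomially equivalent with a probability that decays only polynomially, which is too slow for a direct use of the Lov\'asz local lemma. We apply it one scale at a time while controlling conditional probabilities, a device that goes back to Beck \cite{Beck}. In Section~\ref{sec2} we perturb a word whose Pansiot code \cite{Pan} is essentially alternating; such codes also underlie Carpi's construction. Proposition~\ref{prop:ham} rests on an identity used by Krasikov and Roditty \cite{KR}.
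\end{remark}

The relation $\sim_m$ is a cancellative congruence, because $u\mapsto\sum_{|x|\le m}\binom{u}{x}x$ is a morphism into the units of the free algebra truncated at degree $m$. It is preserved by renaming or erasing letters. Equivalent words of length at most $m$ are equal, and so are $2$-binomially equivalent words with pairwise distinct letters. The {\em projection} of a word on a set of letters is obtained by erasing the other letters. The factor of $\mathbf{x}$ on an interval $I$ of positions is denoted by $\mathbf{x}[I]$.

We use the local lemma in the following form \cite{AS}. Consider countably many events, each depending on finitely many of a family of independent finite-valued variables. Suppose that each event has probability at most $p$ and shares variables with at most $D$ events, itself included. If $3pD\le 1$, then some assignment avoids all the events. (The countable case follows from the finite one by compactness.)

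\section{Avoiding $2$-binomial repetitions over a large alphabet}\label{sec2}

Throughout this section, $k$ is sufficiently large. Put $b=\lfloor (k-1)/2\rfloor$ and $a=k-b$. The letters are $f_0,\ldots,f_{b-1}$ and $g_0,\ldots,g_{a-1}$, the indices of the $g_i$ being taken modulo $a$. We say that the position $r(k-1)+c$, where $r\ge 0$ and $0\le c\le k-2$, lies in {\em row} $r$ and {\em column} $c$. Let $\mathbf{y}$ be the infinite word that has, in row $r$, the letter $f_i$ in column $2i+1$ and the letter $g_{i-r}$ in column $2i$. To illustrate, for $k=9$ the first rows would be
$$\begin{array}{cccccccc}
g_0&f_0&g_1&f_1&g_2&f_2&g_3&f_3\\
g_4&f_0&g_0&f_1&g_1&f_2&g_2&f_3\\
g_3&f_0&g_4&f_1&g_0&f_2&g_1&f_3.
\end{array}$$
There are $a-1$ even columns, so $\mathbf{y}$ is a shuffle of $(f_0\cdots f_{b-1})^\omega$ and $(g_0\cdots g_{a-1})^\omega$. It has period $\Pi=a(k-1)$. The {\em gap} at a position of a word is the distance to the next occurrence of the same letter.

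\begin{observation}\label{obs:y}
In $\mathbf{y}$, the gap is $k-1$ in the odd columns and $k+1$ in the even columns, except that it is $k$ in the last column when $k$ is even. A period contains each $f_i$ exactly $a$ times and each $g_j$ exactly $a-1$ times. Hence the projection of $\mathbf{y}$ on $\{f_i,g_j\}$ is a shift of $((f_ig_j)^{a-1}f_i)^\omega$. The projection on two letters of the same kind is alternating.
\end{observation}

\begin{lemma}\label{lem:y}
\begin{enumerate}
\item The distance between two occurrences in $\mathbf{y}$ of a factor of length $2$ is a multiple of $\Pi$.
\item Let $P$ be a set of letters. If the projections on $P$ of two factors of $\mathbf{y}$ are $2$-binomially equivalent, then these projections are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
A factor of length $2$ either contains some $f_i$ or straddles the end of a row. In both cases its column is determined. It also contains some $g_j$, which then determines the row modulo $a$. This proves (1).

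A word is determined by its projections on pairs of letters, so for (2) we may assume $|P|=2$. By Observation~\ref{obs:y}, the projection of $\mathbf{y}$ on $P$ is balanced. Every finite balanced word is a factor of a Sturmian word \cite[Chap.~2]{Lot}, and distinct factors of a Sturmian word are never $2$-binomially equivalent \cite{RS}.
\end{proof}

We now perturb $\mathbf{y}$. Let $s=\lfloor k/50\rfloor$. For $1\le t\le s$, the {\em track} $t$ consists of the four letters
$$f=f_{22t},\quad f'=f_{22t+1},\quad g=g_{2t},\quad g'=g_{2t+1}.$$
The positions of these letters in $\mathbf{y}$ are the {\em positions of the track}. Letters and positions that belong to no track are {\em plain}. For $j\ge0$, rows $20t+ja$ and $20t+ja+1$ read as follows in columns $44t$ to $44t+4$:
\begin{equation}\label{eq:site}
\begin{array}{ccccc}
g&f&g'&f'&\ast\\
\ast&f&g&f'&g'.
\end{array}
\end{equation}
The position of the lower $f$ is the $j$th {\em site} of the track. It lies in $[j\Pi,(j+1)\Pi)$. Any two sites, of the same track or not, are at distance at least $20k$.

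Let $\tau_t$ be the cyclic permutation $f\mapsto g\mapsto g'\mapsto f'\mapsto f$. Attach a bit $\varepsilon_{t,j}$ to each site, and call the site {\em active} if its bit is $1$. These bits define an infinite word $\mathbf{x}$. At a plain position $n$, we put $\mathbf{x}_n=\mathbf{y}_n$. At a position $n$ of track $t$, we put $\mathbf{x}_n=\tau_t^{\rho}(\mathbf{y}_n)$, where $\rho$ is the number of active sites of that track in $[0,n]$.

\begin{observation}\label{obs:x}
At an active site, up to a power of $\tau_t$, the letters of $\mathbf{x}$ at the positions \eqref{eq:site} are $gfg'f'$ in the upper row and $gg'ff'$ in the lower row. So the gaps at the four upper positions become
$$k,\quad k+1,\quad k-1,\quad k.$$
All other gaps are the same as in $\mathbf{y}$. In particular, any $k-1$ consecutive letters of $\mathbf{x}$ are distinct.
\end{observation}

A pair of intervals $(I,I')$ is {\em dangerous} if $|I|=\ell$ and $I'=I+\pi$, where $\ell\le\pi<\ell(k-1)$. We call $\ell$ its {\em length}, and the smallest interval containing $I\cup I'$ its {\em span}. The span has fewer than $\ell k$ positions. A $2$-binomial repetition of exponent greater than $k/(k-1)$ in $\mathbf{x}$ yields a dangerous pair with $\mathbf{x}[I]\sim_2\mathbf{x}[I']$. We exclude such pairs in three ranges of lengths.

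\begin{lemma}\label{lem:short}
Whatever the bits, no dangerous pair of length $\ell\le a$ satisfies $\mathbf{x}[I]\sim_2\mathbf{x}[I']$.
\end{lemma}

\begin{proof}
Suppose that one does. The word $u=\mathbf{x}[I]$ has distinct letters, so $\mathbf{x}[I']=u$. All gaps are at least $k-1$, so $\ell\ge2$. Also $\pi<\Pi$.

Call the letter of $u$ at position $n\in I$ {\em affected} if $\mathbf{y}_n\ne\mathbf{y}_{n+\pi}$. Its track then has an active site in $(n,n+\pi]$. Let $q$ be the number of active sites in the span. At most $4q$ letters are affected. By Lemma~\ref{lem:y}(1), one of any two adjacent letters of $u$ is affected. Therefore $\ell\le 8q+1$. The spacing of the sites gives $20(q-1)<\ell$. It follows that $q=1$ and $\ell\le 9$.

Follow each letter of $u$ from $I$ to $I'$ through its successive occurrences. If this takes $j$ steps, then $j(k-1)\le\pi\le j(k+1)$. Thus $j<\ell\le 9$, and $j$ is the same for all the letters since $k$ is large. Each step adds $0$, $1$ or $2$ to the column, and some letter passes through the active site, say of track $t$. So all these occurrences lie in columns $44t-24$ to $44t+28$, away from the ends of the rows.

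If $j=1$, two adjacent positions have the same gap. This is impossible: in these columns, the gaps alternate between $k+1$ and $k-1$, except at the site, where they read $\ldots,k-1,k,k+1,k-1,k,k+1,\ldots$

Assume that $j\ge2$, so that $\ell\ge3$. For each letter of $u$, the sum of its $j$ gaps minus $jk$ must equal $\pi-jk$. For a letter starting in an even column, this quantity is $j$, with at most two exceptions.
\begin{itemize}
\item For the letter passing through the upper $g'$ in \eqref{eq:site}, it is $j-2$.
\item The letter passing through the upper $g$ has gaps $k+1$, then one gap $k$, then gaps $k-1$. Its value has the parity of $j-1$ and absolute value at most $j-1$.
\end{itemize}
For letters starting in an odd column, the same description holds with opposite signs. Take three consecutive letters of $u$. By symmetry, assume that the outer two start in even columns. They have the same value, which must then be $j$. But the middle letter has value $-j$, or $2-j$, or at most $j-1$, and none of these is $j$.
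\end{proof}

We say that a track is {\em matched} for a dangerous pair $(I,I')$ if it has a position in $I$ and, for some $d\ge 1$, its positions in $I'$ are exactly the translates by $d\Pi$ of its positions in $I$. This notion does not depend on the bits.

\begin{lemma}\label{lem:align}
Let $(I,I')$ be a dangerous pair of length $\ell>a$. If $\mathbf{x}[I]\sim_2\mathbf{x}[I']$ for some choice of the bits, then at least $k/150$ tracks are matched.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:y}(2), the words $\mathbf{y}[I]$ and $\mathbf{y}[I']$ have the same projection $z$ on the plain letters. The first $a$ letters of each are distinct, so at most $4s$ of them are not plain. Consider the first $a-4s-1$ pairs of adjacent letters of $z$. At most $4s$ of them are separated in $\mathbf{y}[I]$, and at most $4s$ in $\mathbf{y}[I']$. Since $a-4s-1>8s$, some pair is separated in neither. By Lemma~\ref{lem:y}(1), its two occurrences are at distance $d\Pi$, with $d\ge 1$.

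Translation by $d\Pi$ preserves $\mathbf{y}$, so the intervals $I+d\Pi$ and $I'$ contain the same plain positions. Their symmetric difference thus consists of at most two intervals without plain positions. Such an interval contains at most two letters $f_i$, so its length is at most $8$. Hence all but at most $16$ of the tracks having a position in $I$ are matched.

Finally, $I$ covers at least $k/2$ cyclically consecutive columns. The columns $44t+1$, for $1\le t\le s$, follow each other at distance $44$, apart from one jump of at most $0.12k+88$. So at least $k/120$ tracks have a position in $I$.
\end{proof}

\begin{lemma}\label{lem:bit}
Suppose that a track is matched for $(I,I')$ and that its bits are independent and uniform. Then the projections of $\mathbf{x}[I]$ and $\mathbf{x}[I']$ on this track are $2$-binomially equivalent with probability at most $1/2$. This event depends only on the bits of the sites of the track that lie in the span.
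\end{lemma}

\begin{proof}
Write $\tau$ for the permutation of the track. Sites before the span apply the same power of $\tau$ to both projections, and sites after it have no effect. This proves the last claim.

Let $n$ be the last position of the track in $I$, so that $n+d\Pi$ is its last position in $I'$. Consider the last site of the track in $(n,n+d\Pi]$. Flipping its bit leaves the first projection unchanged. In the second one, it applies $\tau^{\pm1}$ to a non-empty suffix. Up to a power of $\tau$, this suffix is the projection $v$ of a factor of $\mathbf{y}$ that lies between this site (included) and the next site of the track (excluded). By cancellativity, it suffices to show that $v\not\sim_2\tau(v)$.

By Observation~\ref{obs:y}, the projection of $\mathbf{y}$ on $\{f,g\}$ contains one square of a letter per period. By \eqref{eq:site}, this square straddles the site. The same holds for $\{f',g'\}$. Consequently, for each letter $c$ of the track, the letters $c$ and $\tau(c)$ alternate in $v$.

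Suppose that $v\sim_2\tau(v)$. Then the four letters occur the same number $\nu\ge1$ of times in $v$, and $\binom{v}{c\,\tau(c)}$ does not depend on $c$. This coefficient is $\binom{\nu+1}{2}$ if $c$ appears before $\tau(c)$, and $\binom{\nu}{2}$ otherwise. So either every $c$ appears before $\tau(c)$, or every $c$ appears after $\tau(c)$. Both are impossible because $\tau$ is a cycle.
\end{proof}

The next lemma handles the longest pairs. It will be used again in Section~\ref{sec3}.

\begin{lemma}\label{lem:scale}
Let $N\ge6$, and let $\xi_1,\xi_2,\ldots$ be independent and uniform in a set with at most $N$ elements. For each interval $K$ of positive integers with $|K|>N^2$, let $E_K$ be an event depending only on $(\xi_i)_{i\in K}$. Assume that, for every positive integer $S\le|K|^{1/2}$ and all values of the $\xi_i$ with $S\nmid i$, the conditional probability of $E_K$ is at most $|K|^{-20}$. Then some assignment avoids all the $E_K$.
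\end{lemma}

\begin{proof}
Put $S_j=N^{2^j}$. For $j\ge1$, say that $K$ has {\em class} $j$ if $S_j<|K|\le S_{j+1}$. First fix arbitrarily the $\xi_i$ with $S_0\nmid i$. At stage $j=0,1,2,\ldots$, we fix the $\xi_i$ with $S_j\mid i$ and $S_{j+1}\nmid i$. We require that, after this stage, the conditional probability of $E_K$ be
\begin{enumerate}
\item at most $S_{j+1}^{-10}$ if $K$ has class $j+1$;
\item less than $1/N$ if $K$ has class $j$.
\end{enumerate}

Choose the variables of stage $j$ at random. Before this stage, the conditional probability of $E_K$ is at most $S_{j+1}^{-20}$ in class $j+1$, by the assumption with $S=S_j$. It is at most $S_j^{-10}$ in class $j$, by the previous stage. By Markov's inequality, each requirement fails with probability at most $NS_j^{-10}\le S_j^{-9}$. The intervals involved have length at most $S_j^4$, so each meets at most $2S_j^8$ of them. Since $S_j\ge6$, the local lemma shows that all the requirements can be met.

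After stage $j$, an interval $K$ of class $j$ contains at most one variable that is not yet fixed. So (2) means that the conditional probability of $E_K$ is $0$. Every variable is eventually fixed, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:large}
For all sufficiently large $k$, there is an infinite word over $k$ letters that contains no $2$-binomial repetition of exponent greater than $k/(k-1)$. Hence $\RT_2(k)=k/(k-1)$. Moreover, the number of finite words with this property grows exponentially.
\end{theorem}

\begin{proof}
Dangerous pairs of length at most $a$ are excluded by Lemma~\ref{lem:short}.

\medskip

Next, we choose the bits of the tracks $t>201$. Consider a dangerous pair with $a<\ell\le k^{10}$ and at least $k/150$ matched tracks. Associate with it the event that the two projections are $2$-binomially equivalent on every matched track $t>201$. By Lemma~\ref{lem:bit}, for random bits this event has probability at most $2^{201-k/150}$ and depends only on sites in the span. A span has at most $k^{11}$ positions, so it meets the spans of at most $2k^{32}$ such pairs. By the local lemma, we can fix these bits so as to avoid all the events. By Lemma~\ref{lem:align}, all dangerous pairs of length at most $k^{10}$ are now excluded, whatever the remaining bits.

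\medskip

Fix the bits of track $201$ arbitrarily. For $i\ge1$, let $\xi_i$ be uniform in $\{0,1\}^{200}$, and set
$$(\varepsilon_{t,2i-2},\,\varepsilon_{t,2i-1})=(\xi_{i,t},\,1-\xi_{i,t})\qquad(1\le t\le 200).$$
The factor of $\mathbf{x}$ on the {\em cell} $[(2i-2)\Pi,2i\Pi)$ depends only on $\xi_i$. Flipping $\xi_{i,t}$ applies $\tau_t^{\pm1}$ to one full period of track $t$. In such a period, two letters occur $a$ times and the other two occur $a-1$ times, so the flip changes the Parikh vector of the track.

Let $N=k^4$. For an interval $K$ with $|K|>N^2$, let $E_K$ be the event that the cells indexed by $K$ contain two non-overlapping abelian equivalent factors of length at least $|K|\Pi/k$. There are at most $(2\Pi|K|)^3\le|K|^4$ choices for the two intervals $I,I'$ that carry these factors. Fix one choice, and let $S\le|K|^{1/2}$. The interval $I'$ contains at least $|K|/(2k)-2$ whole cells. Among them, $n\ge|K|^{1/4}$ have an index divisible by $S$.

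Fix all the variables except those of these $n$ cells. This fixes $\mathbf{x}[I]$. On each of the $200$ tracks, the Parikh vector of $\mathbf{x}[I']$ is a constant plus a random subsum of $n$ non-zero vectors. By the Littlewood--Offord inequality of Erd\H{o}s \cite{Erd}, it takes any given value with probability at most $n^{-1/2}$. The tracks are independent, so the conditional probability in Lemma~\ref{lem:scale} is at most $|K|^4|K|^{-25}$. Hence we can choose the $\xi_i$ so as to avoid every $E_K$.

Consider a dangerous pair of length $\ell>k^{10}$, and let $K$ index the cells that meet its span. Then $N^2<\ell/\Pi\le|K|\le\ell k/\Pi$. As $E_K$ does not occur, the two factors are not even abelian equivalent.

\medskip

All dangerous pairs are now excluded, and $\RT_2(k)\ge\RT(k)=k/(k-1)$ gives the value of the threshold. Since the bits of track $201$ were arbitrary, the words obtained have at least $2^{\lfloor n/\Pi\rfloor}$ distinct prefixes of length $n$.
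\end{proof}

\section{Avoiding $m$-binomial repetitions over a small alphabet}\label{sec3}

Over a small alphabet there is no room for the tracks of Section~\ref{sec2}. We find the freedom we need in the exponential growth of a language instead. The following fact replaces the Littlewood--Offord inequality.

\begin{proposition}\label{prop:ham}
Two distinct words of the same length that differ in at most $m$ positions are not $m$-binomially equivalent.
\end{proposition}

\begin{proof}
For a word $u=u_0u_1\cdots$ and a letter $c$, we have
$$\sum_{i\,:\,u_i=c}\binom{i}{j}=\sum_{|x|=j}\binom{u}{xc}.$$
So if $u\sim_m v$, the difference between the indicator functions of the positions of $c$ in $u$ and in $v$ is orthogonal to all polynomials of degree less than $m$. If it is supported on at most $m$ points, it is zero by interpolation.
\end{proof}

Let $L$ be a {\em factorial} language over a finite alphabet, that is, a language closed under taking factors. Let $L_n$ be its set of words of length $n$, and assume that its {\em growth rate} $\alpha=\lim|L_n|^{1/n}$ is greater than $1$. Put $h=\log\alpha$. Fix $C\ge2$ and $0<\eta<\min(1,h/(20C))$. There is a constant $c\ge1$ such that
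\begin{equation}\label{eq:count}
|L_n|\le c\,e^{(h+\eta)n}\qquad\text{for all } n.
\end{equation}
A word $z$ is {\em repetitive} if some word of length at least $|z|/C$ has two distinct occurrences in $z$.

Let $X$ be the set of bi-infinite words whose factors all lie in $L$. Its topological entropy is $h$ \cite{Shur}, so it carries an ergodic shift-invariant probability measure $\mu$ of entropy $h$. We write $\mu(v)$ for the measure of the cylinder of a word $v$. By the Shannon--McMillan--Breiman theorem, for almost every $x\in X$, both $-\frac1n\log\mu(x[0,n))$ and $-\frac1n\log\mu(x[-n,0))$ tend to $h$. See \cite{Pet} for the ergodic theory used here.

\begin{lemma}\label{lem:glue}
There are an integer $N$ and a word $w$ such that the cylinder $U=\{x\in X: x[-N,N)=w\}$ has positive measure and the following property. Let $x$ and $x'$ be independent with law $\mu(\cdot\mid U)$. Let $z$ agree with $x$ at the negative positions and with $x'$ at the other positions. Then, with probability at least $1-10^{-4}$, every repetitive factor of $z$ belongs to $L$.
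\end{lemma}

\begin{proof}
Let $N$ be large. Choose $w$ at random, as the central word of length $2N$ of a point with law $\mu$, and then choose $x$ and $x'$ as in the statement. Each of them has law $\mu$. It suffices to show that the overall probability of failure tends to $0$ as $N\to\infty$.

Call the outcome {\em regular} if $\mu(w)\ge e^{-2(h+\eta)N}$ and, for every $n\ge N$, both $\mu(x[-n,N))$ and $\mu(x'[-N,n))$ are at most $e^{-(h-\eta)(n+N)}$. By stationarity and the Shannon--McMillan--Breiman theorem, the outcome is regular with probability tending to $1$. Let $n\ge N$, and let $v$ be a value of $z[-n,n)$ arising from a regular outcome. Then
$$\Pr\bigl(z[-n,n)=v\bigr)=\frac{\mu(v[-n,N))\,\mu(v[-N,n))}{\mu(v[-N,N))}\le e^{-2hn+6\eta n}.$$

Both halves of $v$ lie in $L$. Suppose that some word of length $\lceil n/C\rceil$ occurs twice in $v$. Then $v$ can be recovered, from left to right, from the two starting positions and the letters outside the later occurrence. These letters form at most three words of $L$. By \eqref{eq:count}, there are at most $4n^2c^3e^{(h+\eta)(2n-n/C)}$ such words $v$. So the probability that the outcome is regular and that this happens for some $n\ge N$ is at most
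$$\sum_{n\ge N}4n^2c^3e^{-(h/C-8\eta)n},$$
which tends to $0$.

Finally, a factor of $z$ that is not in $L$ must cover the positions $-1$ and $0$, and it cannot lie inside $[-N,N)$. Its length $n$ is therefore at least $N$, and it lies inside $[-n,n)$. If it is repetitive, then some word of length $\lceil n/C\rceil$ occurs twice in $z[-n,n)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
There are arbitrarily large integers $M$ for which there is a set $\mathcal S$ of infinite sequences $(B_1,B_2,\ldots)$ of words of $L$ with the following properties, where $\lambda=\lfloor M/(3C)\rfloor$.
\begin{enumerate}
\item Every $B_i$ has length between $M$ and $(1+\eta)M$.
\item If $1\le|i-j|\le3$, every repetitive factor of $B_iB_j$ belongs to $L$.
\item No word of length $\lambda$ occurs twice in some $B_i$, or in both $B_i$ and $B_j$ with $1\le|i-j|\le M^3$.
\item For every $n$, the sequences of $\mathcal S$ have at least $e^{(h-3\eta)Mn}$ distinct initial segments $(B_1,\ldots,B_n)$.
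\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:glue}, and let $J$ be large. For $x$ with law $\mu(\cdot\mid U)$, let $T$ be its $J$th return time to $U$ under the shift. The {\em random block} is the word $x[0,T)$.

The return map preserves $\mu(\cdot\mid U)$, so $x$ shifted by $T$ has this law too. Thus, for two independent random blocks $B$ and $B'$, the word $BB'$ is a factor of a point $z$ distributed as in Lemma~\ref{lem:glue}. Call two blocks {\em compatible} if both of their concatenations have all their repetitive factors in $L$. Two independent random blocks are incompatible with probability at most $2\cdot10^{-4}$.

By the ergodic theorem, $T/J\to1/\mu(U)$ almost surely. Put $M=\lfloor(1-\eta/3)J/\mu(U)\rfloor$. Call a block $B$ {\em typical} if it satisfies (1) and its probability is at most $e^{-(h-2\eta)|B|}$. The probability of $B$ is at most $\mu(B)/\mu(U)$. So, by the Shannon--McMillan--Breiman theorem, the random block is typical with probability tending to $1$ as $J\to\infty$.

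By \eqref{eq:count}, at most $n^2c^2e^{(h+\eta)(n-\lambda)}$ words of $L_n$ contain a given word of length $\lambda$. The same bound holds for the words of $L_n$ in which some word of length $\lambda$ occurs twice. Hence the typical blocks of either kind have total probability at most
\begin{equation}\label{eq:share}
(2M)^3c^2e^{6\eta M-h\lambda},
\end{equation}
which is exponentially small in $M$ because $\eta<h/(20C)$.

Let $\mathcal B$ be the set of typical blocks that contain no word of length $\lambda$ twice and that are incompatible with a random block with probability at most $1/100$. By Markov's inequality, $\mathcal B$ has probability at least $0.9$ for large $J$.

Choose $B_1,B_2,\ldots$ successively in $\mathcal B$, subject to (2) and (3). At each step, condition (2) excludes blocks of total probability at most $0.03$. Condition (3) excludes blocks of total probability at most $2M^4$ times \eqref{eq:share}. The remaining blocks have total probability at least $1/2$, so there are at least $\frac12e^{(h-2\eta)M}\ge e^{(h-3\eta)M}$ of them.
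\end{proof}

We can now prove the transfer theorem.

\begin{theorem}\label{thm:transfer}
Let $L$ be a factorial language of growth rate $\alpha>1$, let $C\ge2$ and let $1<\beta<\alpha$. There are an integer $m$ and a set $Y$ of infinite words with the following properties.
\begin{enumerate}
\item Let $z$ be a factor of a word of $Y$. If $z$ contains two non-overlapping $m$-binomially equivalent factors of length at least $|z|/C$, then $|z|\le m$ and $z\in L$.
\item For all large $n$, the words of $Y$ have at least $\beta^n$ distinct prefixes of length $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\eta$ as above, and so small that $(h-3\eta)/(1+\eta)>\log\beta$. Take $M$ large and $\mathcal S$ from Lemma~\ref{lem:blocks}, and put $m=4M^3$. Fix a sequence $(B_i)$ in $\mathcal S$. For bits $\xi_1,\xi_2,\ldots$, consider the word
$$\mathbf{w}=P_1P_2P_3\cdots,\qquad
P_i=\begin{cases}B_{2i-1}B_{2i}&\text{if }\xi_i=0,\\ B_{2i}B_{2i-1}&\text{if }\xi_i=1.\end{cases}$$
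The two values of $P_i$ are distinct, by Lemma~\ref{lem:blocks}(3). They have the same length, which lies between $2M$ and $4M$. Let $z$ be a non-empty factor of $\mathbf{w}$ as in (1). We distinguish three cases according to its length.

\medskip

First assume that $|z|\le M$. The two equivalent factors are equal, so $z$ is repetitive. It lies in two adjacent blocks, whose indices differ by at most $3$. Hence $z\in L$ by Lemma~\ref{lem:blocks}(2).

\medskip

Next assume that $M<|z|\le m$. Again the two equivalent factors are equal, and their length is at least $3\lambda$. Cut their common prefix of length $3\lambda$ into three pieces of length $\lambda$. Each of the two occurrences of this prefix contains at most one boundary between blocks. So one of the pieces lies inside a single block in both occurrences. The indices of these two blocks differ by at most $4M^2+4\le M^3$, which contradicts Lemma~\ref{lem:blocks}(3). Thus this case cannot occur, whatever the bits.

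\medskip

Finally, we choose the bits so as to exclude the case $|z|>m$. For an interval $K$ with $|K|>M^2$, let $E_K$ be the event that $\prod_{i\in K}P_i$ contains two non-overlapping $m$-binomially equivalent factors of length at least $|K|M/C$. There are at most $(4M|K|)^3\le|K|^5$ choices for the two intervals $I,I'$ that carry these factors. Fix one choice, and let $S\le|K|^{1/2}$. The interval $I'$ contains at least $|K|/(4C)-2$ whole words $P_i$. Among them, $n\ge|K|^{1/3}$ have an index divisible by $S$.

Fix all the bits except those of these $n$ words. This fixes $\mathbf{w}[I]$. Two assignments of the $n$ bits at Hamming distance between $1$ and $200$ give distinct words $\mathbf{w}[I']$, which differ in at most $800M\le m$ positions. By Proposition~\ref{prop:ham}, these words are not $m$-binomially equivalent. So the Hamming balls of radius $100$ around the assignments with $\mathbf{w}[I']\sim_m\mathbf{w}[I]$ are pairwise disjoint. The proportion of such assignments is therefore at most
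$$\binom{n}{100}^{-1}\le|K|^{-30}.$$
Lemma~\ref{lem:scale}, with $N=M$, provides bits that avoid every $E_K$.

If $|z|>m$, let $K$ index the words $P_i$ that meet $z$. Then $M^2<|K|\le|z|/M$, so $E_K$ would occur. This proves (1) for the chosen word $\mathbf{w}$.

\medskip

Let $Y$ contain one such word for each sequence of $\mathcal S$. Given $n$, put $j=\lfloor n/(2(1+\eta)M)\rfloor$. The prefix of length $n$, the bits $\xi_1,\ldots,\xi_j$ and the lengths of $B_1,\ldots,B_{2j}$ together determine $(B_1,\ldots,B_{2j})$. So there are at least $e^{2j(h-3\eta)M}\,2^{-j}(2M)^{-2j}$ prefixes of length $n$. For large $M$, this gives (2).
\end{proof}

\begin{corollary}\label{cor:growth}
Let $\theta>1$. Suppose that the words over $k$ letters with no repetition of exponent greater than $\theta$ have growth rate $\alpha>1$. Then the growth rate of the words with no $m$-binomial repetition of exponent greater than $\theta$ tends to $\alpha$ as $m\to\infty$. In particular, $\RT_m(k)\le\theta$ for all large $m$.
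\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:transfer} to the first language, with $C=\max(4,\theta/(\theta-1))$. Suppose that a word of $Y$ contains an $m$-binomial repetition $z=x_1\cdots x_ny$ of exponent greater than $\theta$. If $n=1$, then $y$ is equivalent to a prefix of $x_1$, and $|y|\ge|z|/C$. If $n\ge2$, then the product of the first $\lfloor n/2\rfloor$ blocks is equivalent to the product of the next $\lfloor n/2\rfloor$, and its length is at least $|z|/4$. In both cases $|z|\le m$ and $z\in L$. But then $z$ is an ordinary repetition of exponent greater than $\theta$, a contradiction.

So the growth rate for this $m$ is at least $\beta$. It is non-decreasing in $m$ and at most $\alpha$, and $\beta<\alpha$ was arbitrary.
\end{proof}

\begin{remark}
Theorem~\ref{thm:transfer} is not limited to thresholds. With $C=2$, it shows that the growth rate of the ternary words avoiding $m$-binomial squares tends to that of the squarefree words. It also applies to the binary words whose only squares are $00$, $11$ and $0101$, which grow exponentially \cite{RSW}. Hence, for large $m$, there is an infinite binary word whose only $m$-binomial squares are these three words.
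\end{remark}

\begin{corollary}
There is an integer $m_0$ such that, for every $m\ge m_0$, we have $\RT_m(2)=7/3$, and $\RT_m(k)=\RT(k)$ for every $k\ge3$ outside $\{12,14,\ldots,26\}$.
\end{corollary}

\begin{proof}
The words over $k$ letters with no repetition of exponent greater than $\RT(k)$ grow exponentially for $k=3,4$ \cite{Och}, for $5\le k\le10$ \cite{KoR}, for odd $k$ between $7$ and $101$ \cite{TS}, and for $k\ge27$ \cite{CMR}. The binary words with no repetition of exponent greater than $7/3$ also grow exponentially \cite{KS}. Corollary~\ref{cor:growth} gives the upper bound for each of these $k$ and all large $m$. By Theorem~\ref{thm:large}, the value $m=2$ suffices for all but finitely many $k$. So a single $m_0$ serves for all of them.

It remains to show that $\RT_m(2)\ge7/3$ for every $m$. Let $\varphi:0\mapsto01,\ 1\mapsto10$. A binary word with no repetition of exponent at least $7/3$ has the form $u\varphi(v)u'$, where $|u|,|u'|\le2$ and $v$ has no such repetition either \cite{KS}. Iterating, every infinite binary word without such repetitions contains $\varphi^m(v)$ for some word $v$ of length $3$. Since $\varphi^m(0)\sim_m\varphi^m(1)$ \cite{Ochs}, this factor is an $m$-binomial cube. Thus every infinite binary word contains an $m$-binomial repetition of exponent at least $7/3$.
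\end{proof}

\end{document}
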